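# Unbounded energy and stability limits of quartic solitons in a distributed laser model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of a distributed model of mode-locked lasers have produced quartic solitons of 392 nJ and 39 fs, controlled mainly by the filter time $T_2$. Here we prove that, for negative fourth order dispersion, solitons exist for all sufficiently small $T_2$. Their energy grows without bound as $T_2^{-3}$, their width has the smallest order the filter allows, and the inverse cubic energy-width law holds with relative error $O(T_2^8)$. We also prove that, in a regime of strong saturation and small net gain, only a discrete mode of the conservative soliton can destabilize them. Under a hypothesis on that soliton, supported by its published numerical spectrum, we obtain stable pulses with energies of order $T_2^{-2.05}$ for a fixed absorber, and of order $T_2^{-3}$ if the saturation power grows as $T_2^{-4}$.

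---

Pure quartic solitons (PQSs) are pulses in which the Kerr effect compensates negative fourth order dispersion (4OD). Solitons with quartic dispersion date from the 1990s [1], and the pure case was observed in a photonic crystal waveguide [2] and later in a fiber laser [3]. Tam *et al.* [4] computed the conservative PQS and its linear spectrum, finding an internal mode very near the continuum. Parker and Aceves [5] give its frequency as approximately 0.9972 times the propagation constant.

The appeal of the conservative PQS is that its energy $E$ and width $\tau$ obey $E\propto\tau^{-3}$. A laser pulse is fixed by gain and loss, so it need not inherit this law. Malheiro, Facão and Carvalho [6] examined the question numerically in the distributed model of Zaviyalov *et al.* [7]. Most of their solutions for negative 4OD followed the law, and the best one reached 392 nJ and 39 fs at $T_2=7.5$ fs. They also observed that smaller $T_2$ calls for lower gain and higher saturation power. To our knowledge, neither the limit of this growth nor the reason for these adjustments has been derived.

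The closest analytical studies concern second order dispersion. Kapitula and Sandstede [8] treated laser pulses as perturbed Schrödinger solitons and showed that eigenvalues leaving the continuum can destabilize them. Wang, Marks and Menyuk [9] analyzed the high-energy limit of a cubic-quintic model. We share the perturbative viewpoint, but our limit is singular: the absorber is bleached over an ever larger number of pulse widths, yet stays opaque at each zero of the oscillating tails. Below, Results A (existence and scaling) and B (possible instabilities) are unconditional. Result C (stable pulses) depends on a spectral hypothesis that we do not prove.

We take Eq. (1) of [6] with $\beta_2=0$ and $\beta_4<0$, restoring the factor $i$ in its linear gain term:

$$
W_z=-ibW_{tttt}+i\gamma|W|^2W+\frac12\left[DW_{tt}+gW-\frac{qW}{1+|W|^2/P}\right].\tag{1}
$$

Here $b=|\beta_4|/24$, $D=g_0T_2^2$, $g=g_0-k_{\rm OC}/L$ is the net gain and $q=\delta_0L_{\rm SA}/L$. The symbols $\gamma$ and $P$ stand for the effective parameters $\bar\gamma$ and $\bar P_{\rm sat}$ of [6]. The background is stable for $0<g<q$. In this range, $g_0$ enters $\gamma$, $P$ and $D$ only through factors bounded above and below.

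For $\kappa>0$ put $\mu=b\kappa^4$ and $W=\sqrt{\mu/\gamma}\,u(\mu z,\kappa t)e^{i\mu z}$. Writing $Z=\mu z$, calling the scaled time $t$ again, and setting $\mathcal H=\partial_t^4+1$, we obtain

$$
u_Z=-i(\mathcal Hu-|u|^2u)+\varepsilon F(u),\qquad F(u)=du''+Gu-\frac{su}{s+|u|^2},\tag{2}
$$

$$
\varepsilon=\frac{q}{2\mu},\qquad s=\frac{\gamma P}{\mu},\qquad d=\frac{D\kappa^2}{q},\qquad G=\frac gq .\tag{3}
$$

Unlabeled norms are those of $L^2$. The letters $c$ and $C$ denote positive constants independent of $\varepsilon$, $s$ and $d$, and $\asymp$ means equality up to such constants.

We first collect the properties of the conservative profile. The quotient $\|f\|_4^4/\langle\mathcal Hf,f\rangle^2$ attains its maximum over real $f\in H^2$, by concentration-compactness [10]. Replacing $\hat f$ by $|\hat f|$ does not lower it [11]. Hence there is a real even maximizer $Q$, which we normalize so that $\mathcal HQ=Q^3$. Let

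$$M=\|Q\|^2,\qquad N=\|Q\|_4^4,\qquad m=\|Q'\|^2/M.$$

Multiplying the equation by $Q$ and by $tQ'$ gives $\|Q''\|^2=M/7$ and $N=8M/7$. The maximum of the quotient is $1/N$, so the trial function $\exp(-t^2/\sqrt{21})$ yields

$$N\le\tfrac{64}{49}\sqrt{2\pi}\,(21/4)^{1/4}<4.96,\qquad M<4.34 .$$

The positive operator $Q\mathcal H^{-1}Q$ has trace $M/(2\sqrt2)<1.54$. It has the eigenvalues $1$ and $1/3$, with eigenfunctions $Q^2$ and $QQ'$, so its other eigenvalues sum to less than $0.21$. The Birman–Schwinger principle now gives three facts, the first two of which are stated or assumed in [5]:

- $L_+=\mathcal H-3Q^2$ has exactly one negative eigenvalue, and its kernel is spanned by $Q'$.
- $L_-=\mathcal H-Q^2$ is nonnegative, and its kernel is spanned by $Q$.
- $L_-\ge\frac23\mathcal H$ on odd functions.

Define $\xi=tQ'+2Q$, the odd function $\chi=L_-^{-1}Q'$, and $X=\langle\chi,Q'\rangle>0$. Scaling gives $L_+\xi=-4Q$, and direct calculation gives $L_-(tQ)=4Q'''$. Integrating by parts,

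$$
\langle\xi,Q\rangle=\tfrac32M,\qquad \langle\xi,Q''\rangle=-\tfrac52mM,\qquad \langle\chi,Q'''\rangle=\tfrac14\langle Q',tQ\rangle=-\tfrac18M.\tag{4}
$$

One numerical inequality will be needed. Since $|\hat Q(p)|\le\|Q^3\|_1/(1+p^4)\le\sqrt{MN}/(1+p^4)$,

$$
m-\frac17=\frac1{2\pi M}\int(p^2-p^4)|\hat Q|^2dp\le\frac N\pi\int_0^1\frac{p^2-p^4}{(1+p^4)^2}dp=\frac N{4\pi}\left[1-\frac{\ln(1+\sqrt2)}{\sqrt2}\right].
$$

The right side is below $0.15$, so $m<0.3$. On $y\ge0$ the function $y/(1+y^2)$ lies below its tangent at $y=m$. Averaging this with $y=p^2$ and weight $|\hat Q|^2$ gives $\langle Q',\mathcal H^{-1}Q'\rangle\le Mm/(1+m^2)$. Therefore

$$
mX\le\frac32\,\frac{m^2}{1+m^2}\,M<\frac M8.\tag{5}
$$

The tails of $Q$ oscillate. They decay exponentially by the stable manifold theorem. Levinson's asymptotic theorem [12], applied to $Q''''+(1-Q^2)Q=0$, then gives $Q=\mathrm{Re}(c_Qe^{-(1+i)t/\sqrt2})+o(e^{-t/\sqrt2})$ with $c_Q\ne0$, and likewise for the derivatives.

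All zeros of $Q$ are simple. Indeed, the first integral $Q'Q'''-\frac12Q''^2+\frac12Q^2-\frac14Q^4=0$ forces $Q''=0$ at a double zero. Then $Q$ would be odd about that point as well as even about the origin, and so could not be localized.

It follows that $Q^2+Q'^2\asymp e^{-\sqrt2|t|}$ on the whole line. On each interval $[n,n+1]$, the function $f=e^{|n|/\sqrt2}Q$ thus has $f^2+f'^2\ge c$ and bounded $f''$. The set where $|f|\le\theta$ consequently has measure at most $C\theta$, which implies

$$
\int_n^{n+1}\frac{s\,dt}{s+Q^2}\le C\min\left(1,\sqrt s\,e^{|n|/\sqrt2}\right).\tag{6}
$$

The absorber is therefore bleached on $|t|<t_s=\ln(1/s)/\sqrt2$, apart from the neighborhoods of the zeros. Splitting the integral at $\pm t_s$ and using (6), we find for small $s$

$$
A(s):=\frac1M\int\frac{sQ^2}{s+Q^2}\,dt=\frac{\sqrt2}{M}\,s\ln\frac1s+O(s).\tag{7}
$$

We can now construct the dissipative solitons.

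**Result A.** *For all sufficiently small $\varepsilon$, all $s>0$ and $0<d\le2/m$, Eq. (2) has an even stationary solution $u=Q+v_1+iv_2$ at a gain*

$$
G=dm+A(s)+O(\varepsilon^2).\tag{8}
$$

*Here $\|v_2\|_{H^4}=O(\varepsilon)$ and $\|v_1\|_{H^4}=O(\varepsilon^2)$, uniformly in $s$ and $d$. Both $u$ and $G$ depend continuously on the parameters.*

To prove this, define $G=G(u)$ by the power balance $\mathrm{Re}\langle u,F(u)\rangle=0$, that is,

$$G(u)\|u\|^2=d\|u'\|^2+\int\frac{s|u|^2}{s+|u|^2}\,dt .$$

For real even $v_1,v_2$ with $v_2\perp Q$, consider

$$L_+v_1=\varepsilon\,\mathrm{Im}F+\mathrm{Re}\,\mathcal N,\qquad L_-v_2=\Pi_Q^\perp(-\varepsilon\,\mathrm{Re}F+\mathrm{Im}\,\mathcal N),$$

where $\mathcal N$ contains the terms of $|u|^2u$ that are quadratic or cubic in $v=v_1+iv_2$, and $\Pi_Q^\perp$ projects off $Q$. Both operators on the left are invertible on these spaces.

The map $u\mapsto su/(s+|u|^2)$ has Lipschitz constant 1 for every $s$. Thus $F$ is bounded and Lipschitz from a neighborhood of $Q$ in $H^4$ into $L^2$, uniformly in $s$ and $d$. The contraction principle gives a solution $v=O(\varepsilon)$, continuous in the parameters.

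This solution satisfies $\mathcal Hu-|u|^2u+i\varepsilon F=i\zeta Q$ for some real $\zeta$. Pairing with $u$ and taking the imaginary part gives $\zeta\langle Q+v_1,Q\rangle=0$, so $\zeta=0$. Next, $\mathrm{Im}F=dv_2''+[G-s/(s+|u|^2)]v_2=O(\varepsilon)$, so the first equation yields $v_1=O(\varepsilon^2)$. Hence $|u|^2-Q^2$ is $O(\varepsilon^2)$ in $L^1$ and in $L^\infty$, and $\|u'\|^2=mM+O(\varepsilon^2)$. Inserting these in $G(u)$ proves (8).

The energy-width relation follows at once. With the effective width $\tau=E/\max|W|^2$,

$$
E=\frac{Mb}{\gamma}\kappa^3\,[1+O(\varepsilon^2)],\qquad E\tau^3=\frac{M^4}{\|Q\|_\infty^6}\,\frac{|\beta_4|}{24\gamma}\,[1+O(\varepsilon^2)].\tag{9}
$$

Filtering and saturation do not appear in the second formula, even at first order in $\varepsilon$. This accounts for the collapse of the high-energy parameter sweeps of [6] onto one curve.

Now fix the absorber and any $g\in(0,q)$, and let $T_2\to0$. Eq. (8) reads $g=mD\kappa^2+qA(s)+O(\kappa^{-8})$. By the intermediate value theorem it has a root with $g/2<mD\kappa^2<2g$. At that root $\varepsilon$ and $s$ are of order $T_2^4$, and (7) gives

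$$
E=\frac{M|\beta_4|}{24\gamma}\left(\frac{g}{m\,g_0T_2^2}\right)^{3/2}\left[1+O\!\left(T_2^4|\ln T_2|\right)\right],\qquad \tau\asymp T_2\sqrt{g_0/g}.\tag{10}
$$

The stationary pulses thus have unbounded energy, and the error in (9) is $O(T_2^8)$.

The order of the width cannot be improved by any stationary pulse, whatever the dispersion. The power balance gives $D\|W_t\|^2<g\|W\|^2$, and $\max|W|^2\le\|W\|\,\|W_t\|$. Together these imply $\tau>T_2\sqrt{g_0/g}$.

We turn to stability. Perturbing $u$ by $Ue^{\lambda Z}+\bar Ve^{\bar\lambda Z}$ and writing $Y=(U,V)$ and $\lambda=\eta-i\omega$, we get

$$
(\omega+i\eta)\,\sigma Y=\mathcal LY+i\varepsilon\sigma BY,\qquad
\mathcal L=\begin{pmatrix}\mathcal H-2|u|^2&-\varphi\\-\bar\varphi&\mathcal H-2|u|^2\end{pmatrix},\tag{11}
$$

where $\sigma=\mathrm{diag}(1,-1)$ and

$$B=d\partial_t^2+G-h,\qquad h=\frac{s^2}{(s+|u|^2)^2},\qquad \varphi=u^2\left[1-\frac{i\varepsilon s}{(s+|u|^2)^2}\right].$$

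Both $\mathcal L$ and $B$ are self-adjoint. With $K=\|U\|^2-\|V\|^2$, every eigenfunction therefore satisfies the exact identities

$$
\omega K=\langle\mathcal LY,Y\rangle,\qquad \eta K=\varepsilon\left(\langle BU,U\rangle-\langle BV,V\rangle\right).\tag{12}
$$

Let $\mathcal L_0$ be $\mathcal L$ with $|u|^2$ and $\varphi$ replaced by $Q^2$. A *conservative mode* is a nonzero $L^2$ solution of $\mathcal L_0Y=\omega\sigma Y$ with $\omega>0$. We call $u$ *stable* if its spectrum lies in $\mathrm{Re}\,\lambda<0$, except for the double zero due to phase and translation invariance.

**Result B.** *Fix $C_0$. There are constants $s_0$ and $\Lambda$ such that the solitons of Result A with*

$$
\varepsilon\le C_0s,\qquad s\le s_0,\qquad d\ge\Lambda\sqrt s,\qquad G<1\tag{13}
$$

*have the following properties.*

*(i) The essential spectrum lies in $\mathrm{Re}\,\lambda<0$. A fixed disc around the origin contains only the double zero and two negative eigenvalues.*

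*(ii) Every eigenvalue has $\mathrm{Re}\,\lambda\le C\varepsilon d$. In physical units, no growth rate exceeds $Cg$.*

*(iii) Let $0<a<1/2$, and take any sequence with $s\to0$ and $d\le s^a$. Nonzero eigenvalues with $\mathrm{Re}\,\lambda\ge0$ are bounded, and can accumulate only at $\pm i\omega$, where $\omega$ belongs to a conservative mode with $e^{\rho|t|}U\in L^2$ for all $\rho<a/\sqrt2$.*

The first condition in (13) is just a lower bound on $P$. Under (13), $|u-Q|\le Cs$, so $h$ obeys the bound (6). Moreover $|\varphi|\le C|u|^2$ and $G=dm+O(\sqrt s)\asymp d$. The linearized operator differs from the conservative one by $O(\varepsilon)$ as a map from $H^2$ to $L^2$.

We start with (i). The essential spectrum is $\lambda=\pm i(1+p^4)-\varepsilon(1-G+dp^2)$, and to its right the spectrum consists of isolated eigenvalues.

The conservative problem has an isolated zero eigenvalue of algebraic multiplicity four. In each parity sector, its generalized eigenspace is spanned by $Y_1=(f_1,f_1)$ and $Y_2=(f_2,-f_2)$. The pair $(f_1,f_2)$ is $(\xi,Q)$ in the even sector and $(Q',\chi)$ in the odd one. The Jordan chains stop there because $\langle f_1,f_2\rangle\ne0$. If $\Pi_0$ is the spectral projection, then in each sector

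$$\mathrm{tr}(\Pi_0\mathcal X)=\frac{\langle\sigma Y_2,\mathcal XY_1\rangle+\langle\sigma Y_1,\mathcal XY_2\rangle}{2\langle f_1,f_2\rangle}.$$

For the perturbation $\mathcal X=-i\sigma(\mathcal L-\mathcal L_0)+\varepsilon B$, this trace is the sum of the two perturbed eigenvalues up to $O(\varepsilon^2)$ [13]. One of these eigenvalues is zero by symmetry. The first term of $\mathcal X$ contributes nothing, because $\langle Y_2,(\mathcal L-\mathcal L_0)Y_1\rangle$ is purely imaginary. The other eigenvalue is therefore

$$2\varepsilon\,\frac{\langle f_1,Bf_2\rangle}{\langle f_1,f_2\rangle}+O(\varepsilon^2).$$

Since $\chi=\mathcal H^{-1}(Q'+Q^2\chi)=O(e^{-|t|/2})$, the bound (6) gives $\langle f_1,hf_2\rangle=O(\sqrt s)$ in both sectors. Using (4),

$$
\lambda_{\rm even}=-\frac43\varepsilon dm+O(\varepsilon\sqrt s),\qquad
\lambda_{\rm odd}=-2\varepsilon d\left(\frac M{8X}-m\right)+O(\varepsilon\sqrt s).
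$$

Both are real, as the spectrum is symmetric under conjugation. By (5), both are negative when $\Lambda$ is large. This proves (i).

For (ii), let $\lambda$ be an eigenvalue outside the disc with $\eta\ge0$, and normalize $\|Y\|=1$. By conjugation we may take $\omega\ge0$. In terms of $x=U+V$ and $y=U-V$,

$$\langle\mathcal L_0Y,Y\rangle=\tfrac12\left(\langle L_+x,x\rangle+\langle L_-y,y\rangle\right).$$

The kernel of $\Pi_0$ is given by $x\perp Q,\chi$ and $y\perp\xi,Q'$. On it the form is at least $c\|Y\|_{H^2}^2$. For even $x$, this is the Vakhitov–Kolokolov argument [14]: $L_+$ has one negative eigenvalue and $\langle L_+^{-1}Q,Q\rangle=-3M/8<0$. In the remaining cases the operators are nonnegative, and the constraints exclude their kernels.

The perturbed spectral projection annihilates $Y$ and is $O(\varepsilon)$-close to $\Pi_0$. Hence (12) gives

$$
\omega K\ge c\|Y\|_{H^2}^2,\qquad\text{and so}\qquad K>0,\quad\omega\ge c,\quad\eta\le C\varepsilon\omega.\tag{14}
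$$

Next we show that $V$ is localized. The second row of (11) is

$$(\mathcal H+\omega+i\eta)V=2|u|^2V+\bar\varphi U+i\varepsilon BV.$$

By (14), the Green function of the left side and its first two derivatives are bounded by $Ce^{-|t|/2}$. Take the weight $w=\min(e^{|t|/(2\sqrt2)},s^{-1/4})$, which satisfies $w|u|^2\le C$ and $w(t)\le w(t')e^{|t-t'|/(2\sqrt2)}$. Young's inequality gives

$$\sum_{j\le2}\|wV^{(j)}\|\le C+C\varepsilon\sum_{j\le2}\|wV^{(j)}\|,$$

so the sum is bounded. The right side of (6) equals $C\sqrt s\,w(n)^2$. Summing over unit intervals with the Sobolev inequality, we obtain $\int h|V|^2\le C\sqrt s$. The second identity in (12) now becomes

$$
\frac{\eta K}{\varepsilon}+d\|U'\|^2+\int h|U|^2=GK+d\|V'\|^2+\int h|V|^2\le Cd,\tag{15}
$$

and all terms on the left are nonnegative. In particular $\|U'\|\le C$. The first row of (11) is

$$
(\mathcal H-\omega-i\eta)U=2|u|^2U+\varphi V-i\varepsilon BU.\tag{16}
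$$

Moving the term $\varepsilon dU''$ to the left changes only the imaginary part of the symbol, so $\|(\mathcal H-\omega)U\|\le C$. For large $\omega$ this would concentrate $\hat U$ at frequencies of order $\omega^{1/4}$, contradicting $\|U'\|\le C$ and $\|U\|^2>1/2$. Thus $\omega\le C$, and $Y$ is bounded in $H^4$. Then (14) gives $K\ge c$, and (15) gives $\eta\le C\varepsilon d$. Multiplying by $\mu$ proves (ii).

For (iii), pass to a subsequence with $\omega\to\omega_\infty>0$. For $|t|\ge t_s$ we have $|u|^2\le Cs$, hence $h\ge c$. So (15) implies

$$\int_{|t|\ge t_s}|U|^2\le Cs^a.$$

In this region the forcing $\varphi V$ in (16) is $O(s)$. Interior estimates then bound $U$ by $Cs^{a/2}$ in $H^3(t_s+1,t_s+2)$.

Choose $0<\rho<a/\sqrt2$ such that $(p+i\rho)^4+1-\omega_\infty$ has no real zero $p$. This excludes only finitely many $\rho$. By Plancherel's theorem, every compactly supported $f\in H^4$ satisfies

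$$\|e^{\rho t}f\|_{H^4}\le C\|e^{\rho t}(\mathcal H-\omega_\infty)f\|.$$

Apply this to $f=\psi U$, where $\psi$ is a smooth cutoff supported in $[0,t_s+2]$ and equal to 1 on $[1,t_s+1]$. By (16), the right side has three kinds of terms:

- The terms with $\omega-\omega_\infty$, $\eta$ and $\varepsilon B$ are $o(1)\|e^{\rho t}f\|_{H^4}$, up to commutators, and are absorbed.
- The terms with $|u|^2$ and $\varphi$ are bounded, since $e^{\rho t}|u|^2\le C$ on the support of $\psi$.
- The commutators with $\psi$ are bounded near $t=0$. Near $t_s$ they are at most $Ce^{\rho t_s}s^{a/2}$, which tends to zero.

The same argument applies for $t<0$, so $\int_{|t|\le t_s}e^{2\rho|t|}|U|^2\le C$. Since the mass beyond $t_s$ tends to zero, a subsequence of $U$ converges strongly in $L^2$, to a limit with $\|U\|^2\ge1/2$. Together with the weak limit of $V$, it is a conservative mode of frequency $\omega_\infty$ with $e^{\rho|t|}U\in L^2$. This proves (iii).

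Result B rules out instabilities born from the continuum or its edge in the range $d\le s^a$. It also has a direct consequence for a fixed absorber. At $d=\Lambda\sqrt s$, Eq. (3) gives $\kappa\asymp T_2^{-1/2}$ and $g\asymp T_2$. Along this curve the energy diverges as $T_2^{-3/2}$, while any growth rate is at most of order $T_2$ per unit length.

To obtain strict stability we need the conservative modes, and we assume the following.

**Hypothesis (S).** *The soliton $Q$ has a single conservative mode $(U_0,V_0)$. Its frequency satisfies $15/16<\omega_1<1$, and its slow tail does not vanish:*

$$U_0\sim\mathrm{Re}\left(c_Ue^{-\alpha(1+i)|t|/\sqrt2}\right),\qquad c_U\ne0,\qquad\alpha=(1-\omega_1)^{1/4}<\tfrac12 .$$

The spectrum reported in [4,5] has one pair of internal mode eigenvalues, with $\omega_1\approx0.9972$, which gives $\alpha\approx0.23$. That evidence is numerical. The absence of modes embedded in the continuum and the generic condition $c_U\ne0$ are also part of the assumption. We take $U_0$ and $V_0$ real with $\|U_0\|^2-\|V_0\|^2=1$, and set $R=\|U_0'\|^2-\|V_0'\|^2$.

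**Result C.** *Assume (S) and (13), with $s_0$ small enough. There are constants $c_1$ and $C_1$ such that the soliton is stable if $d\le c_1s^\alpha$. If $R<m$, it is unstable for $d\ge C_1s^\alpha$.*

Indeed, $-i\omega_1$ is a simple isolated eigenvalue. It continues to a single eigenvalue of (11), with eigenfunction $(U_0,V_0)+O(\varepsilon)$ in $H^4$. Since $V_0=O(e^{-|t|/2})$, Eqs. (6) and (12) give

$$
\frac\eta\varepsilon=d(m-R)-\int hU_0^2\,dt+O(\sqrt s).\tag{17}
$$

The region $|t|\ge t_s$ contributes at least $ce^{-\sqrt2\alpha t_s}=cs^\alpha$ to the integral. By (6) and $\alpha<1/2$, the whole integral is at most

$$C\sum_{n\ge0}\min\left(1,\sqrt s\,e^{n/\sqrt2}\right)e^{-\sqrt2\alpha n}\le Cs^\alpha .$$

As $\sqrt s=o(s^\alpha)$, we have $\eta<0$ for $d\le c_1s^\alpha$ with $c_1\le1$ small. If $R<m$, we have $\eta>0$ for $d\ge C_1s^\alpha$ with $C_1$ large. In the first case, Result B(iii) with $a=\alpha$ shows that any nonzero eigenvalue with $\mathrm{Re}\,\lambda\ge0$ would have to be this eigenvalue or its conjugate. There is therefore none, and Result B(i) completes the proof.

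Eq. (17) shows the mechanism. The internal mode has longer tails than the pulse, and it is damped by the part of those tails that reaches the unbleached absorber. That part shrinks as the peak power rises.

To express the stable window in laser parameters, note that

$$\Theta=sd^2=\frac{\gamma Pg_0^2T_2^4}{bq^2}$$

does not depend on $\kappa$. The window $\Lambda\sqrt s\le d\le c_1s^\alpha$ is equivalent to $(\Lambda^2\Theta)^{1/4}\le d\le(c_1\Theta^\alpha)^{1/(1+2\alpha)}$. On it, $G\asymp d$ varies continuously. Under (S), for small $\Theta$ and $P$ bounded below, a stable soliton therefore exists whenever

$$
C\,\Theta^{1/4}\le\frac gq\le c\,\Theta^{\alpha/(1+2\alpha)}.\tag{18}
$$

At the upper end of this range, $\kappa^2=qd/D$ and (9) give

$$
E\asymp P^{\frac{3\alpha}{2+4\alpha}}\,T_2^{-\frac3{1+2\alpha}}\approx P^{0.24}\,T_2^{-2.05},\qquad\tau\asymp E^{-1/3}.\tag{19}
$$

With a fixed absorber, stable pulses of arbitrarily high energy are obtained by lowering the net gain as $T_2^{4\alpha/(1+2\alpha)}\approx T_2^{0.63}$. Alternatively, raising $P$ as $T_2^{-4}$ keeps $\Theta$ fixed. The gain can then stay fixed, and the full growth $E\asymp T_2^{-3}$ is reached with stable pulses. These are quantitative forms of the two adjustments observed in [6].

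If $R<m$, Result C also shows that (19) is the largest order of stable energy on this branch. The fixed-gain, fixed-absorber pulses of (10) then eventually lose stability. This would agree with the stability border computed in [6], but we have not determined the sign of $R-m$.

In conclusion, we proved that the distributed model with negative 4OD has solitons of arbitrarily high energy and arbitrarily short width. We derived their dependence on filtering, gain and saturation, and showed that the inverse cubic law receives no first order dissipative correction. For strong saturation and small gain, we reduced their stability to the discrete modes of one parameter-free conservative problem. Under hypothesis (S), which remains unproved, the pulses are spectrally stable in the window (18), with the unbounded energies (19). These statements are asymptotic, with constants that we have not evaluated. They concern Eq. (1), and so leave out the discreteness of the cavity and higher order optical effects.

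**Data availability.** No simulations were performed and no data were generated. The only numerical input is the value of $\omega_1$ taken from [4,5].
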